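\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\title{From sign changes to curves: Growth of complete $k$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

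\begin{document}

\begin{abstract}
We show that for every even $k\ge2$, the closed orientable surface of genus $g$ carries $g^{k+\frac12-o(1)}$ simple closed curves whose pairwise geometric intersection numbers all equal $k$. The exponent is within $\frac12$ of the upper bound for curves that intersect at most $k$ times. Earlier examples were of quadratic size, and for odd $k$ there are at most $2g+1$ such curves. We encode curves by sequences of orderings called \emph{weaves}, and enlarge them with \emph{looms}, which let many copies of one system of curves share the same holes and handles.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be the closed orientable surface of genus $g$, and write $\iota$ for geometric intersection number. A set $\Gamma$ of homotopy classes of essential simple closed curves is a \emph{$k$-system} if $\iota(\gamma,\gamma')\le k$ for all $\gamma,\gamma'\in\Gamma$. It is a \emph{complete $k$-system} if equality holds whenever $\gamma\ne\gamma'$. Juvan--Malni\v{c}--Mohar proved that $k$-systems are finite \cite{JMM}. Building on Przytycki's results for arcs \cite{Przytycki}, Greene showed that the largest $k$-system on $S_g$ has between $c_kg^{k+1}$ and $C_kg^{k+1}\log g$ curves \cite{Greene}. Much less is known about the maximum size $M_k(g)$ of a complete $k$-system, and the following has been raised in \cite[\S1]{Chen} and, for $k=2$, in \cite{DGLMN}:

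\begin{Question}
How many curves on $S_g$ can pairwise intersect exactly $k$ times?
\end{Question}

For finite sets, Fisher's inequality says that a constant intersection size forces a family to have linear size. Malestein--Rivin--Theran found the same behavior for curves when $k$ is odd: in that case $M_k(g)\le2g+1$ \cite{MRT}. Daly--Gaster--Lahn--Mechery--Nayak extended this bound to curves whose \emph{algebraic} intersection numbers are all $\pm k$, for any $k\ge1$ \cite{DGLMN}. They also showed that $M_2(g)>\frac14g^2-g$, and posed the problem of finding the growth rate of complete $2$-systems with vanishing algebraic intersection numbers. We know of no earlier construction of more than quadratic size, for any $k$.

Our main result is that for even $k$, completeness costs at most $\frac12$ in the exponent.

\begin{main}
Let $k\ge2$ be even and let $\epsilon>0$. For all sufficiently large $g$,
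\[
M_k(g)\;\ge\; g^{\,k+\frac12-\epsilon}.
\]
\end{main}

Combined with Greene's bound, this shows that $k+1$ is the least integer $d$ with $M_k(g)\le g^{d+o(1)}$. In particular, there is no Fisher-type inequality for geometric intersection numbers: no polynomial in $g$ bounds $M_k(g)$ for all $k$.

\subsection{Strategy}
If two curves travel once around an annulus with holes, their intersection number is the number of times the holes force them to exchange heights. So we look for many sequences whose pairwise differences all change sign exactly $k$ times. Values of polynomials of bounded degree give many sequences whose differences change sign at most $k$ times. The missing sign changes can be added one pair at a time, but this repair uses more holes than there are curves.

The way out is to make one repair serve many curves. Suppose several curves all cross each other at one point. Thicken each into a ribbon carrying a copy of a second system. At that point the ribbons can share a single column of holes, because curves in different ribbons must cross there exactly once, wherever they pass the holes. Repeating this substitution spreads the cost of the repairs over many scales. Handles can be shared too, provided that they are shared at two points whose effects cancel.

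We record a system of curves by a \emph{weave}, defined in \S\ref{sec:definitions}. Its \emph{size} counts curves, its \emph{width} measures the topology they need, and it is \emph{$k$-exact} if every pair has $k$ sign changes. \emph{Plain} weaves use no handles.

\begin{theorem}\label{thm:curves}
Let $k\ge2$. A $k$-exact weave of size $N\ge2$ and width $w$ yields a complete $k$-system of $N$ curves on $S_g$, for every $g\ge w$. If the weave is plain, it yields such a system in a planar subsurface of every orientable surface of finite type with Euler characteristic $\chi\le-2w$.
\end{theorem}

Roughly, a \emph{family of exponent $\beta$} consists of $k$-exact weaves of width $O(n)$ and size $\Omega(n^\beta)$; see Definition~\ref{def:family}.

\begin{proposition}\label{prop:exponents}
Let $k\ge2$ be even.
\begin{enumerate}[label=(\roman*)]
\item There are plain families of every exponent less than $k$. For $k=2$ there is a plain family of exponent $\frac73$.
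\item If there is a plain family of exponent $\beta$, then there are families of every exponent less than $\frac12(\beta+k+1)$.
\end{enumerate}
\end{proposition}

These two statements imply the Main Theorem. They also apply to punctured spheres, and the method gives more when $k=2$.

\begin{corollary}\label{cor:more}
Let $\epsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item For even $k\ge2$, every orientable surface of finite type with $|\chi|$ sufficiently large carries a complete $k$-system of at least $|\chi|^{k-\epsilon}$ curves. For $k=2$ it carries one of at least $c|\chi|^{7/3}$ curves, where $c>0$ is an absolute constant.
\item For large $g$ we have $M_2(g)\ge g^{8/3-\epsilon}$.
\item For large $g$ there is a complete $2$-system of at least $g^{23/9-\epsilon}$ curves on $S_g$ whose algebraic intersection numbers all vanish.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not determine the exact growth exponent of $M_k(g)$. Likewise, part (c) shows that the growth rate sought in \cite{DGLMN} is not quadratic, but it leaves the exponent between $\frac{23}9$ and $3$.
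\end{remark}

\subsection{Outline}
Weaves and looms are defined in \S\ref{sec:definitions}. In \S\ref{sec:products} we substitute a weave into a loom and check that exactness survives. In \S\ref{sec:looms} we build looms from polynomials, and in \S\ref{sec:topology} we convert sign changes into intersection numbers. The results above are proved in \S\ref{sec:proofs}, and \S\ref{sec:questions} lists what remains open.

\section{Combs, weaves, and looms}\label{sec:definitions}

\subsection{Earlier constructions}
The large $k$-systems of Przytycki \cite{Przytycki} and Greene \cite{Greene} are made from columns of holes. In the simplest version, $k$ is even, and $k+1$ columns with $n$ gaps each are placed across an annulus. A curve chooses one gap in each column. Two of these $n^{k+1}$ curves cross once for each sign change in the cyclic sequence of differences of their choices, hence at most $k$ times. We use the same picture with many more columns, and allow a column to permute its gaps by means of handles.

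Sequences whose differences have exactly \emph{one} sign change have been studied in another language. Pinchasi--Rote \cite{PR} identified antichains of linearly separable sets with monotone paths in line arrangements. Paths of nearly quadratic length were constructed by Matou\v{s}ek for pseudolines \cite{Matousek} and by Balogh--Regev--Smyth--Steiger--Szegedy for lines \cite{BRSSS}. Their recursive, multiscale constructions are the closest precedent we know for ours, although we use none of their results.

\subsection{Combs and weaves}
From now on $k\ge2$ is a fixed even integer.

\begin{definition}[Combs]
A \emph{comb} on a finite set $X$ is a partition of $X$ into \emph{classes}, together with two linear orders on the set of classes, the \emph{entry order} and the \emph{exit order}. Its \emph{width} is the number of classes. It is \emph{plain} if the two orders agree, and \emph{strict} if every class is a singleton.
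\end{definition}

A comb $c$ \emph{separates} $x$ and $y$ if they lie in different classes. In that case the \emph{entry sign} $e$ of $(x,y)$ is $+1$ if the class of $x$ is the larger one in the entry order, and $-1$ otherwise. The \emph{exit sign} $f$ is defined in the same way, and the \emph{twist} is
\[
\delta_c(x,y)=\tfrac12(f-e)\in\{-1,0,1\}.
\]
We set $\delta_c(x,y)=0$ if $c$ does not separate $x$ and $y$. For a plain comb we speak simply of the \emph{sign}. Functions $h_1,\dots,h_j\colon X\to\bR$ define a plain comb $[h_1,\dots,h_j]$, whose classes are their joint level sets, ordered lexicographically.

\begin{definition}[Weaves]
A \emph{pattern} consists of an integer $r\ge1$ and a collection of disjoint two-element subsets of $\{1,\dots,r\}$, called \emph{matched pairs}, each carrying a sign $\sigma=\pm1$. A \emph{weave} on $X$ with this pattern is a cyclic sequence $c_1,\dots,c_r$ of combs on $X$ such that
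\begin{enumerate}[label=(\roman*)]
\item every unmatched comb is plain, and
\item $\delta_{c_j}=\sigma\,\delta_{c_i}$ whenever $\{i,j\}$ is matched with sign $\sigma$.
\end{enumerate}
The weave is \emph{plain} if it has no matched pairs. Its \emph{size} is $|X|$, and its \emph{width} is the sum of the widths of its combs.
\end{definition}

Given $x\ne y$, discard the combs that do not separate them. A \emph{sign change} of $(x,y)$ occurs whenever the exit sign of a remaining comb differs from the entry sign of the next remaining comb in the cyclic order. A weave is \emph{$k$-exact} if every pair $x\ne y$ has exactly $k$ sign changes. In a plain weave the number of sign changes is always even.

\begin{definition}[Families]\label{def:family}
A \emph{family of exponent $\beta$} is a collection of $k$-exact weaves $W_n$, one for each real $n\ge1$ and all with the same pattern, such that $W_n$ has width at most $Cn$ and size at least $n^\beta/C$ for some constant $C$.
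\end{definition}

\begin{example}\label{ex:triangle}
On the set of pairs $(a,b)\in\{1,\dots,\lceil n\rceil\}^2$, take the combs $[a]$, $[b]$, $[-a-b]$. For two distinct elements, the three differences sum to zero and do not all vanish. Both signs therefore occur, and there are exactly two sign changes. This is a plain family of exponent $2$ for $k=2$.
\end{example}

\subsection{Looms}
A loom is a weave with designated places at which another weave can be inserted.

\begin{definition}[Looms]\label{def:loom}
A \emph{loom} on a set $U$ is a weave in which some unmatched combs, no two of them adjacent, are designated as \emph{slots}, so that
\begin{enumerate}[label=(\roman*)]
\item every other comb is strict, and
\item if a slot does not separate $u\ne v$, then the exit sign of $(u,v)$ at the preceding comb is opposite to its entry sign at the following comb.
\end{enumerate}
The exit sign in (ii) is the \emph{direction} of $(u,v)$ at the slot.
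\end{definition}

Thus a class of a slot represents a point at which several curves all cross one another.

\begin{definition}\label{def:fits}
A loom with slots $s_1,\dots,s_r$, in cyclic order, \emph{fits} a pattern on $\{1,\dots,r\}$ if the following holds whenever $\{i,j\}$ is matched with sign $\sigma$: the slots $s_i$ and $s_j$ have the same classes, and the directions $a_i,a_j$ of any pair $u\neq v$ in a common class satisfy $a_j=-\sigma a_i$. We call such slots \emph{linked}.

The loom has \emph{efficiency $E$} if $|U|\ge2$, its unlinked slots have width at most $|U|^{1/E}$, and its linked slots have width at most $|U|^{2/E}$.
\end{definition}

The pattern that a loom fits is the pattern of the weave to be inserted. It should not be confused with the loom's own pattern.

\begin{example}\label{ex:cube}
On $U=\{0,1\}^3$ take the plain weave
\[
[u_1],\quad[u_1,u_2,-u_3],\quad[u_2],\quad[-u_1,u_2,u_3],\quad[u_3],\quad[u_1,-u_2,u_3],
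\]
with slots $[u_1],[u_2],[u_3]$. Suppose that $u$ and $v$ first differ in coordinate $j$, with $u_j>v_j$. Then $[u_j]$ and its two neighbors have sign $+$, while the third strict comb has sign $-$. Each of the other two slots lies between opposite signs. So this is a $2$-exact loom of efficiency $3$, and it fits the pattern of Example~\ref{ex:triangle}.
\end{example}

\section{Products and powers of looms}\label{sec:products}

Given combs $c$ on $U$ and $c'$ on $X$, let $c\times c'$ be the comb on $U\times X$ whose classes are products of classes. Its entry and exit orders are lexicographic, with $c$ taking priority.

Let $W=(c_1,\dots,c_r)$ be a weave on $X$, and let $L$ be a loom on $U$ that fits its pattern. We define $L*W$ on $U\times X$ as follows. Each slot $s_i$ of $L$ is replaced by $s_i\times c_i$. Each other comb of $L$ is pulled back under the projection to $U$. The matched pairs are those of $L$, together with those of $W$ transferred to the slots, all with their original signs.

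\begin{lemma}\label{lem:product}
The sequence $L*W$ is a weave. If $L$ and $W$ are $k$-exact, so is $L*W$.
\end{lemma}

\begin{proof}
Consider distinct elements $(u,x)$ and $(v,y)$. Their twist at $s_i\times c_i$ is zero if $s_i$ separates $u$ and $v$, and equals $\delta_{c_i}(x,y)$ otherwise. Linked slots have the same classes, so the relations between twists in $W$ persist. Those in $L$ persist too, and unmatched combs remain plain. Hence $L*W$ is a weave.

If $u=v$, the pulled-back combs do not separate our two elements, and $s_i\times c_i$ treats them as $c_i$ treats $x$ and $y$. So there are $k$ sign changes.

Suppose $u\ne v$. The signs agree with those of $(u,v)$ in $L$, except at slots that do not separate $u$ and $v$. Let $s_i$ be such a slot, with direction $a_i$. In $L$ there is one sign change between the two neighbors of $s_i$, where the sign passes from $a_i$ to $-a_i$. We claim that in $L*W$ the number of sign changes between these neighbors is
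\begin{equation}\label{eq:slot}
1+a_i\,\delta_{c_i}(x,y).
\end{equation}
This is clear if $c_i$ does not separate $x$ and $y$. If it does, with entry sign $e$ and exit sign $f$, the number is $\frac12(1-a_ie)+\frac12(1+a_if)$, which again equals \eqref{eq:slot}.

If $c_i$ is unmatched, then \eqref{eq:slot} equals $1$. If $\{i,j\}$ is matched with sign $\sigma$, then $s_j$ also fails to separate $u$ and $v$, and
\[
a_j\,\delta_{c_j}(x,y)=(-\sigma a_i)\,\sigma\,\delta_{c_i}(x,y)=-a_i\,\delta_{c_i}(x,y).
\]
The two corrections cancel. So the total is the number of sign changes of $(u,v)$ in $L$, which is $k$.
\end{proof}

To control the scale of a loom without changing its pattern, we take powers. For $p\ge1$, let $L^p$ be obtained by replacing each comb $c$ of $L$ by the comb $c\times\dots\times c$ on $U^p$, keeping the same slots and matched pairs. For $p=0$ we take the corresponding sequence of combs on a single point.

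\begin{lemma}\label{lem:power}
If $L$ is a $k$-exact loom that fits a given pattern, then so is $L^p$.
\end{lemma}

\begin{proof}
Let $u,v\in U^p$ first differ in coordinate $j$. A comb of $L$ that separates $u_j$ and $v_j$ has the same entry and exit signs on $(u_j,v_j)$ as its power has on $(u,v)$. This applies to every comb that is not a slot, so the relations between twists persist.

If the power of a slot does not separate $u$ and $v$, then the slot does not separate $u_j$ and $v_j$. Thus the conditions on directions in Definitions~\ref{def:loom} and~\ref{def:fits} are inherited, and linked slots still have the same classes.

Finally, the signs of $(u,v)$ differ from those of $(u_j,v_j)$ only in that a single sign may have been inserted between two opposite signs at some slots. This does not alter the number of sign changes.
\end{proof}

We will use these two operations in the following combined form.

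\begin{lemma}\label{lem:step}
Let $W$ be a $k$-exact weave on $X$, and let $L$ be a $k$-exact loom on $U$, of efficiency $E$, that fits its pattern. For every real $N\ge1$ there is a $k$-exact weave $W'$ such that:
\begin{enumerate}[label=(\roman*)]
\item The size of $W'$ is at least $N|X|/|U|$.
\item Each unmatched comb of $W$ becomes an unmatched comb of $W'$, and its width is multiplied by at most $N^{1/E}$. Each matched comb becomes a matched comb, and its width is multiplied by at most $N^{2/E}$.
\item Every other comb of $W'$ has width at most $N$.
\item The pattern of $W'$ depends only on $L$ and the pattern of $W$. Its matched pairs are those of $L$ and of $W$, with the same signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\ge0$ be the largest integer with $|U|^p\le N$, and put $W'=L^p*W$. This is $k$-exact by Lemmas~\ref{lem:product} and~\ref{lem:power}. We have $|U|^p>N/|U|$, which gives (i). The unlinked and linked slots of $L^p$ have widths at most $|U|^{p/E}$ and $|U|^{2p/E}$, which gives (ii). Its other combs have width $|U|^p$, which gives (iii). Part (iv) holds by construction.
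\end{proof}

\section{Looms with narrow slots}\label{sec:looms}

We now construct efficient looms that fit any prescribed pattern. They will have a very large number of combs. This does no harm, since by Lemma~\ref{lem:step}(iv) that number is independent of the scale $N$.

\begin{proposition}\label{prop:looms}
Fix a pattern on $\{1,\dots,r\}$.
\begin{enumerate}[label=(\roman*)]
\item If the pattern has no matched pairs and $1\le E<k$, there is a plain $k$-exact loom of efficiency $E$ that fits it.
\item If $1\le E<k+1$, there is a $k$-exact loom of efficiency $E$ that fits it. When the given pattern has no matched pairs, all the loom's own matched pairs have sign $-1$.
\end{enumerate}
\end{proposition}

\subsection{Polynomials}
Fix $m\ge1$ and $q\ge2$. Let $U$ be the set of $q^{m+1}$ polynomials $P$ of degree at most $m$ with coefficients in $\{0,\dots,q-1\}$. For $t=1,\dots,r$, define plain combs on $U$ by
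\[
\lambda_t=[P(t),-P'(t),\dots,-P^{(m)}(t)],\qquad
s_t=[P(t)],\qquad
\rho_t=[P(t),P'(t),\dots,P^{(m)}(t)].
\]
The combs $\lambda_t$ and $\rho_t$ are strict. If $P(t)\ne Q(t)$, all three combs give $(P,Q)$ the same sign. If $P(t)=Q(t)$ and $P\ne Q$, then $\lambda_t$ and $\rho_t$ give it opposite signs. Hence
\begin{equation}\label{eq:basic}
\lambda_1,\,s_1,\,\rho_1,\;\lambda_2,\,s_2,\,\rho_2,\;\dots,\;\lambda_r,\,s_r,\,\rho_r
\end{equation}
is a plain loom with slots $s_t$. The width of $s_t$ is at most $(m+1)r^mq$. So for fixed $r$ and $1\le E<m+1$, and for $q$ large enough,
\begin{equation}\label{eq:narrow}
\text{every $s_t$ has width at most $|U|^{1/E}$.}
\end{equation}

\begin{lemma}\label{lem:roots}
Read from $\lambda_1$ to $\rho_r$, without closing up the cycle, the sequence \eqref{eq:basic} gives each pair $P\ne Q$ at most $m$ sign changes.
\end{lemma}

\begin{proof}
Put $D=P-Q$. Let $n_1$ and $n_2$ be the numbers of distinct real roots of $D$ of odd and of even multiplicity, so that $n_1+2n_2\le m$. We may ignore the slots, since a slot that separates $P$ and $Q$ has the same sign as its neighbors.

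For small $\theta>0$, the sequence
\[
D(1-\theta),\,D(1+\theta),\,\dots,\,D(r-\theta),\,D(r+\theta)
\]
has no zeros and at most $n_1$ sign changes. The sign at $\rho_t$ is that of $D(t+\theta)$. The sign at $\lambda_t$ is that of $D(t-\theta)$, unless $t$ is a root of even multiplicity. So at most $n_2$ entries have been reversed, and each reversal adds at most two sign changes.
\end{proof}

\subsection{Adding the missing sign changes}
Without handles, we can add sign changes to a pair only at a place where it already changes sign. Reserving such a place for every pair costs one degree. With handles no reserve is needed.

\begin{proof}[Proof of Proposition~\ref{prop:looms}(i)]
Take $m=k-1$, and choose $q$ so that \eqref{eq:narrow} holds. We identify linear orders on $U$ with plain strict combs. Choose linear orders $O_0,O_1,\dots,O_M$, where $O_0=\rho_r$ and $O_M$ is its reverse, so that each step exchanges two adjacent elements and each pair is exchanged exactly once. Append $O_1,\dots,O_M$ to \eqref{eq:basic}.

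A pair now has at most $k-1$ sign changes from $\lambda_1$ to $\rho_r$, by Lemma~\ref{lem:roots}. It has exactly one from $O_0$ to $O_M$, and at most one from $O_M$ back to $\lambda_1$. The total is even and at most $k+1$, so it equals $k-2h$ for some integer $h\ge0$ depending on the pair.

If the pair is exchanged between $O_{j-1}$ and $O_j$, insert $h$ copies of the two-term sequence $O_{j-1},O_j$ immediately after $O_j$. This adds $2h$ sign changes to that pair and none to any other. After doing this for every pair we have a plain $k$-exact loom, with the same slots and the same neighbors of slots as \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:looms}(ii)]
Take $m=k$, and choose $q$ so that \eqref{eq:narrow} holds. By Lemma~\ref{lem:roots}, each pair has at most $k+1$ sign changes in the cyclic sequence \eqref{eq:basic}. The number is even, so it has the form $k-2h$ with $h\ge0$. We first make the loom fit the pattern, and then make it exact.

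\textbf{Step 1.} Fix an injection $\nu\colon U\to\bZ$. For each pair $\{t,t'\}$ that is matched with sign $\sigma$ in the given pattern, choose $\eta_t,\eta_{t'}\in\{\pm1\}$ with $\eta_{t'}=-\sigma\eta_t$. Make the following changes at $t$, and the same changes with $t$ and $t'$ interchanged:
\begin{itemize}
\item replace $s_t$ by $[P(t),P(t')]$;
\item replace the exit order of $\lambda_t$ by the order $[P(t),\eta_t\,\nu(P)]$;
\item replace the entry order of $\rho_t$ by the order $[P(t),-\eta_t\,\nu(P)]$.
\end{itemize}

Let $P\ne Q$. If $P(t)\ne Q(t)$, no sign in the triple $\lambda_t,s_t,\rho_t$ has changed, and the twists vanish. Suppose $P(t)=Q(t)$. Put $a=\eta_t\sgn(\nu(P)-\nu(Q))$, and let $b$ be the entry sign at $\lambda_t$. The entry and exit signs are then
\[
(b,a)\ \text{ at }\lambda_t,\qquad (-a,-b)\ \text{ at }\rho_t.
\]
Whether or not the new slot separates $P$ and $Q$, there is exactly one sign change inside the triple, as before. The signs at the two ends of the triple are also as before. So every pair keeps its total number of sign changes.

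Both twists in the display equal $\frac12(a-b)$, so we obtain a weave by matching $\lambda_t$ with $\rho_t$, with sign $+1$. The display also shows that it is a loom, and that the direction at $s_t$ is $a$. The slots $s_t$ and $s_{t'}$ have the same classes and $\eta_{t'}=-\sigma\eta_t$, so the loom fits the given pattern. By \eqref{eq:narrow} it has efficiency $E$.

\textbf{Step 2.} Let $O$ be the exit order of $\rho_r$. Given $P\ne Q$, choose a linear order $A$ on $U$ in which $P$ and $Q$ are adjacent, and let $A'$ be the result of exchanging them. Consider the block of three strict combs whose entry and exit orders are
\[
(O,A),\qquad(A',A'),\qquad(A,O).
\]
The first and third have opposite twists, and we match them with sign $-1$. The block begins and ends with the order $O$. Inserting it after $\rho_r$ therefore adds two sign changes to the pair $\{P,Q\}$, adds none to any other pair, and does not affect the slots or their neighbors. Insert $h$ such blocks for each pair that has $k-2h$ sign changes. The resulting loom is $k$-exact.

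If the given pattern has no matched pairs, then Step 1 is empty, and only the sign $-1$ occurs.
\end{proof}

\section{A topological lemma}\label{sec:topology}

The next lemma is an instance of the standard count of intersections by maximal common subpaths \cite{CL}. We include a direct proof.

\begin{lemma}\label{lem:surface}
Let $c_1,\dots,c_r$ be a $k$-exact weave on $X$ of width $w$. There is a compact connected oriented surface $F$ with $\chi(F)=r-w$, planar if the weave is plain, and there are oriented simple closed curves $\gamma_x\subset F$, for $x\in X$, with the following property. In any oriented surface $S$ that contains $F$ as a $\pi_1$-injective subsurface, and for all $x\ne y$, we have $\iota(\gamma_x,\gamma_y)=k$, and the algebraic intersection number of $\gamma_x$ and $\gamma_y$ is $\pm\sum_i\delta_{c_i}(x,y)$.
\end{lemma}

\begin{proof}
Take squares $R_1,\dots,R_r$, indexed cyclically. For each class of $c_i$, attach an untwisted band from the right side of $R_i$ to the left side of $R_{i+1}$. Arrange these bands from bottom to top in the entry order along $R_i$, and in the exit order along $R_{i+1}$. The result $F$ is connected and oriented, with $\chi(F)=r-w$. If all the combs are plain, $F$ embeds in an annulus.

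The curve $\gamma_x$ runs from left to right. For each $i$ it follows the band of the class of $x$ in $c_i$, and it crosses each square in a straight segment. The horizontal coordinates of the squares and bands define a map $\pi\colon F\to S^1$ that restricts to a homeomorphism on each $\gamma_x$.

Fix $x\ne y$. In each band used by both curves, draw them as disjoint parallel strands, with $\gamma_x$ on top exactly when the exit sign of the most recent separating comb is $+1$. The curves then meet in $R_i$ exactly when $c_i$ separates $x$ and $y$ and its entry sign differs from that most recent exit sign. In that case they cross once. So there are $k$ crossings, lying in distinct squares.

Changes from $-$ to $+$ give crossings of one sign, and changes from $+$ to $-$ give crossings of the other. Let $n_+$ and $n_-$ be their numbers. The increments of the sign around the whole cycle add up to zero, so
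\[
2(n_+-n_-)+2\sum_i\delta_{c_i}(x,y)=0.
\]
This gives the algebraic intersection number.

By the bigon criterion \cite[Proposition~1.7]{FM}, two transverse simple closed curves realize their geometric intersection number unless they form a bigon. Suppose that arcs $\alpha\subset\gamma_x$ and $\alpha'\subset\gamma_y$ bound a bigon in $S$. The loop $\alpha\cup\alpha'$ is then null-homotopic in $F$, by $\pi_1$-injectivity. The arcs $\pi(\alpha)$ and $\pi(\alpha')$ have the same endpoints. They cannot be complementary, since the loop would then have degree $\pm1$. So they coincide.

Thus $\alpha$ and $\alpha'$ leave a crossing in some square $R_i$ towards the right, and end in a different square. Since $c_i$ separates $x$ and $y$, they pass through different bands of $c_i$. The loop $\alpha\cup\alpha'$ therefore crosses the cocore of one band exactly once. It is nonzero in $H_1(F;\bZ/2)$, a contradiction.
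\end{proof}

\section{Proofs of Theorem~\ref{thm:curves} and Proposition~\ref{prop:exponents}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $F$ be as in Lemma~\ref{lem:surface}, whose proof did not use the parity of $k$. A compact connected subsurface is $\pi_1$-injective if none of its complementary components is a disk. It suffices to embed $F$ in this way, since curves with positive pairwise intersection numbers are essential and pairwise non-homotopic.

The surface $F$ is not a disk, and its double is closed of genus $1-\chi(F)\le w$. Adding handles to the second copy of $F$ gives the required embedding in $S_g$, for every $g\ge w$.

Suppose that the weave is plain. Since $k\ge2$ and $N\ge2$, we have $r\ge2$. So $F$ is planar with $2-\chi(F)\le w$ boundary components. Let $S$ have genus $g$ and a total of $b$ punctures and boundary components. If $\chi(S)\le-2w$, then $g+b\ge w$. Cap off $F$ with disks, and distribute the $g$ handles and $b$ holes among them so that every disk receives at least one. The result is $S$.
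\end{proof}

In the remaining proofs, implied constants may depend on everything except the scale $N$.

\begin{proof}[Proof of Proposition~\ref{prop:exponents}]
(i) Fix $1\le E<k$ and an integer $J\ge1$. Start with the plain weave consisting of one comb on one point, which is vacuously $k$-exact. Apply Lemma~\ref{lem:step} $J$ times with the same $N$, each time with a loom from Proposition~\ref{prop:looms}(i) that fits the current pattern. By Lemma~\ref{lem:step}(iv), the $J$ looms can be chosen independently of $N$, and the final pattern is also independent of $N$.

The final weave is plain and has size $\Omega(N^J)$. Each comb has width at most $N$ when it first appears, and its width is multiplied by at most $N^{1/E}$ at each later step. The total width is therefore $O(N^{1+J/E})$. Setting $n=N^{1+J/E}$ gives a plain family of exponent
\[
\frac{J}{1+J/E}.
\]
This tends to $E$ as $J\to\infty$, and $E$ may be taken arbitrarily close to $k$.

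For the second assertion we record the effect of a single step. Suppose that a loom of efficiency $E\ge1$ fits the pattern of a plain family of exponent $\beta$. Apply Lemma~\ref{lem:step} to the member of the family with $n=N^{1-1/E}$. The result has width $O(N)$ and size $\Omega(N^{1+\beta(1-1/E)})$. So we obtain a family of exponent
\begin{equation}\label{eq:onestep}
1+\beta\,(1-1/E),
\end{equation}
which is plain if the loom is. For $k=2$, Examples~\ref{ex:triangle} and~\ref{ex:cube} supply $\beta=2$ and $E=3$, and \eqref{eq:onestep} equals $\frac73$.

(ii) Fix $1\le E<k+1$ and $J\ge1$. Start with the member of the given plain family with $n=N^{J/E}$. Apply Lemma~\ref{lem:step} $J$ times with the same $N$, now with looms from Proposition~\ref{prop:looms}(ii). Again the looms and the final pattern are independent of $N$. The final size is $\Omega(N^{\beta J/E+J})$.

The combs of the initial weave stay unmatched throughout, so their final widths are $O(N^{J/E}\cdot N^{J/E})$. Every other comb has width at most $N$ when it first appears, and its width is multiplied by at most $N^{2/E}$ at each later step. The total width is therefore $O(N^{1+2J/E})$, and we have a family of exponent
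\[
\frac{\beta J/E+J}{1+2J/E}.
\]
This tends to $\frac12(\beta+E)$ as $J\to\infty$, and $E$ may be taken arbitrarily close to $k+1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem and Corollary~\ref{cor:more}]
Given a family of exponent $\beta>0$ with constant $C$, apply Theorem~\ref{thm:curves} to its member with $n=g/C$. This gives $M_k(g)=\Omega(g^\beta)$. If the family is plain, taking $n=|\chi|/2C$ gives $\Omega(|\chi|^\beta)$ curves on any orientable surface of finite type with $|\chi|$ large.

Part (a) of the corollary now follows from Proposition~\ref{prop:exponents}(i). Letting $\beta$ approach $k$ in Proposition~\ref{prop:exponents}(ii) gives families of every exponent less than $k+\frac12$, which proves the Main Theorem. Taking $k=2$ and $\beta=\frac73$ gives every exponent less than $\frac83$, which proves (b).

For (c), apply \eqref{eq:onestep} to the plain family of exponent $\frac73$, using a loom from Proposition~\ref{prop:looms}(ii) with $E$ close to $3$. The exponent approaches $1+\frac73\cdot\frac23=\frac{23}9$. All matched pairs of the resulting weaves have sign $-1$, so the twists of any pair of elements sum to zero. By Lemma~\ref{lem:surface}, the algebraic intersection numbers vanish.
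\end{proof}

\section{Questions}\label{sec:questions}

The main problem left open is the remaining gap in the exponent.

\begin{question}
For even $k\ge2$, does $\log M_k(g)/\log g$ converge, and is its limit less than $k+1$?
\end{question}

The loss in our construction has a single source. A linked slot records two values of a polynomial, while an unlinked slot records one. We know of no upper bound on $M_k(g)$, for even $k$, that improves the exponent by using completeness.

Our bounds for punctured spheres are weaker than those for closed surfaces, and the bound with vanishing algebraic intersection numbers lies between them.

\begin{question}
Do complete $2$-systems on $S_g$, complete $2$-systems on $S_g$ with vanishing algebraic intersection numbers, and complete $2$-systems on the $g$-punctured sphere have three different growth exponents?
\end{question}

The Main Theorem shows that $\sup_kM_k(g)$ grows faster than every polynomial in $g$. We have made no attempt to control how its constants depend on $k$.

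\begin{question}
How many curves on $S_g$ can have equal pairwise intersection numbers, if the common value is unrestricted? Can there be exponentially many?
\end{question}

\end{document}
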